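\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eee}{\pmb{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\tr}{tr}
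\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Generic separation of elasticity tensors]{An elementary proof of generic separation for 3D elasticity tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Desmorat, Auffray, Desmorat, Kolev and Olive found 21 polynomial invariants which separate generic elasticity tensors. We give a short proof of their theorem, with the same invariants and the same genericity conditions. It uses no integrity basis, no general theorem on the separation of orbits and no computer algebra. These are replaced by a count of weights, a few traces of sparse $3\times 3$ matrices and a linear system in three unknowns.
\end{abstract}

\maketitle

% ----------------------------------------------------------------
\section{Introduction}
% ----------------------------------------------------------------

The measured stiffness of an anisotropic sample depends on how the sample is placed in the testing frame. Two elasticity tensors $\bE$ and $\overline{\bE}$, that is, fourth-order tensors on $\RR^{3}$ with $E_{ijkl}=E_{ijlk}=E_{klij}$, therefore represent a single material when $\overline{\bE}=g\star\bE$ for some $g\in\SO(3)$, where
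\begin{equation*}
  (g\star\bE)_{ijkl}=g_{ip}g_{jq}g_{kr}g_{ls}E_{pqrs}.
\end{equation*}
One would like to recognize this situation from a short list of invariants.

The known lists which work for all tensors are long. The minimal integrity basis of Olive, Kolev and Auffray~\cite{OKA} has 297 elements, and the functional basis of Ming, Chen, Qi and Zhang~\cite{MCQZ} has 251. For \emph{generic} tensors, Boehler, Kirillov and Onat~\cite{BKO} needed only 39 polynomials. The main theorem of Desmorat, Auffray, Desmorat, Kolev and Olive~\cite[Theorem 4.2]{DADKO} lowers this number to 21.

The hard part of that theorem concerns the fourth-order harmonic component $\bH$ of $\bE$. In~\cite{DADKO}, it is handled through the whole invariant algebra of $\bH$. The theorem of von Gall and Shioda on binary octavics~\cite{vGal,Shi}, in the tensorial form of~\cite{BKO}, provides nine generators. Explicit identities of degree up to 10, displayed without derivation, exchange them for nine traces $I_{2},\dotsc,I_{10}$ of two second-order covariants $\bd_{2}$, $\bd_{3}$. One then invokes the separation of the orbits of a compact group by its invariant algebra. The related works~\cite{CCQZ,MCQZ} also take an integrity basis of $\bH$ as an input, and we know of no proof which avoids it.

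In this paper we remove these three ingredients. The main observation is that two harmonic tensors with the same generic pair $(\bd_{2},\bd_{3})$ are equal for a \emph{linear} reason. Their difference is encoded by one symmetric $3\times3$ matrix, and four invariants, of degrees $7$, $8$, $9$ and $10$, force this matrix to vanish. The same linear lemma takes care of the second-order components of $\bE$. Hence nothing has to be known about the invariants of $\bH$ above degree 10. Up to that degree, a dimension count shows that they are polynomials in the $I_{k}$, and these polynomials never have to be computed.

Section~\ref{sec:low-degree} contains the dimension count and Section~\ref{sec:pairs} deals with pairs of second-order tensors. The theorem is stated and proved in Section~\ref{sec:main}. Three test tensors are evaluated by hand in Appendix~\ref{sec:test}.

% ----------------------------------------------------------------
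\subsection*{Notations}
% ----------------------------------------------------------------

We keep the notations of~\cite{DADKO}. The identity tensor is $\bq$, the traceless part of a second-order tensor $\ba$ is $\ba'$, and
\begin{gather*}
  \ba:\bb=a_{ij}b_{ij},\qquad (\bH:\ba)_{ij}=H_{ijkl}a_{kl},\\
  (\ba\bb)^{s}=\ba\bb+\bb\ba,\qquad [\ba,\bb]=\ba\bb-\bb\ba .
\end{gather*}
Repeated indices are summed, except in Sections~\ref{sec:pairs} and~\ref{sec:main}.

Let $\HH^{m}$ be the space of \emph{harmonic} (totally symmetric and traceless) tensors of order $m$ on $\RR^{3}$. Two standard facts are taken for granted.
\begin{enumerate}
  \item Every finite-dimensional real representation of $\SO(3)$ is a direct sum of spaces $\HH^{m}$. A rotation of angle $\theta$ acts on $\HH^{m}$ with the $2m+1$ eigenvalues $e^{\mathrm{i}k\theta}$, $-m\le k\le m$. The integers $k$ are the \emph{weights} of $\HH^{m}$.
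  \item Set $d_{ij}=E_{kkij}$, $v_{ij}=E_{kikj}$, $\lambda=\tr\bd$, $\mu=\tr\bv$, and let $\bH$ be the orthogonal projection of $\bE$ on $\HH^{4}$. The \emph{harmonic decomposition} $\bE\mapsto(\lambda,\mu,\bd',\bv',\bH)$ is an equivariant linear isomorphism onto $\RR\oplus\RR\oplus\HH^{2}\oplus\HH^{2}\oplus\HH^{4}$ (see~\cite{Bac}).
\end{enumerate}

% ----------------------------------------------------------------
\section{Invariants of low degree}
\label{sec:low-degree}
% ----------------------------------------------------------------

For $\bH\in\HH^{4}$, the symmetric covariants $\bd_{2}=\tr_{13}\bH^{2}$ and $\bd_{3}=\tr_{13}\bH^{3}$ of~\cite{BKO} have components
\begin{equation*}
  (\bd_{2})_{jl}=H_{ijpq}H_{pqil},\qquad (\bd_{3})_{jl}=H_{ijpq}H_{pqrs}H_{rsil}.
\end{equation*}
The nine invariants of~\cite{DADKO}, indexed by their degree, are
\begin{equation}\label{eq:Ik}
  \begin{array}{lll}
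    I_{2}=\tr\bd_{2},              & I_{3}=\tr\bd_{3},     & I_{4}=\tr\bd_{2}^{2},               \\[2pt]
    I_{5}=\tr(\bd_{2}\bd_{3}),     & I_{6}=\tr\bd_{2}^{3}, & I_{7}=\tr(\bd_{2}^{2}\bd_{3}),      \\[2pt]
    I_{8}=\tr(\bd_{2}\bd_{3}^{2}), & I_{9}=\tr\bd_{3}^{3}, & I_{10}=\tr(\bd_{2}^{2}\bd_{3}^{2}).
  \end{array}
\end{equation}

We need a single explicit identity. It is known (see~\cite{OKDD}), and it follows from the Cayley--Hamilton theorem.

\begin{lem}\label{lem:CH}
  For every $\bH\in\HH^{4}$, we have $\bH:\bd_{2}=2\,\bd_{3}'$.
\end{lem}

\begin{proof}
  A traceless $3\times3$ matrix satisfies $6\bx^{3}=3(\tr\bx^{2})\,\bx+2(\tr\bx^{3})\,\bq$. Let $\bh_{ij}=\bh_{ji}$ be the traceless matrix $(H_{ijpq})_{p,q}$. Polarize the identity, evaluate it on $(\bh_{ij},\bh_{jk},\bh_{ki})$ and sum over $i,j,k$. Permuting the three arguments amounts to renaming the indices, so that
  \begin{equation*}
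    6\,\bh_{ij}\bh_{jk}\bh_{ki}=3\tr(\bh_{jk}\bh_{ki})\,\bh_{ij}+2\tr(\bh_{ij}\bh_{jk}\bh_{ki})\,\bq .
  \end{equation*}
  This reads $6\,\bd_{3}=3\,\bH:\bd_{2}+2I_{3}\,\bq$.
\end{proof}

The next result is the low-degree part of~\cite[Theorem 2.8]{DADKO}. We prove it directly, by the familiar method of comparing a dimension with the rank of a table of values (see for instance~\cite{BP}). Working modulo $I_{2}$ and $I_{3}$ reduces the table to three rows.

\begin{prop}\label{prop:low-degree}
  Every $\SO(3)$-invariant polynomial of degree at most $10$ on $\HH^{4}$ is a polynomial in $I_{2},\dotsc,I_{10}$.
\end{prop}

\begin{proof}
  Let $R_{n}$ be the space of homogeneous invariants of degree $n$, and $r_{n}$ its dimension ($r_{n}=0$ for $n<0$). Each $\HH^{m}$ has the weight $0$ once, and has the weight $1$ once unless $m=0$. This gives the Cayley--Sylvester formula $r_{n}=N_{n}(0)-N_{n}(1)$, where $N_{n}(k)$ counts the monomials of degree $n$ and weight $k$ in nine variables of weights $-4,\dotsc,4$. Equivalently, $N_{n}(k)$ is the coefficient of $t^{4n-k}$ in $\prod_{i=1}^{8}(1-t^{n+i})/(1-t^{i})$. The resulting dimensions are classical~\cite{SF}:
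  \begin{equation*}
    \begin{array}{c|ccccccccccc}
      n        & 0 & 1 & 2 & 3  & 4  & 5  & 6   & 7   & 8   & 9   & 10   \\ \hline
      N_{n}(0) & 1 & 1 & 5 & 13 & 33 & 73 & 151 & 289 & 526 & 910 & 1514 \\
      N_{n}(1) & 0 & 1 & 4 & 12 & 31 & 71 & 147 & 285 & 519 & 902 & 1502 \\
      r_{n}    & 1 & 0 & 1 & 1  & 2  & 2  & 4   & 4   & 7   & 8   & 12
    \end{array}
  \end{equation*}

  The quadratic form $I_{2}=H_{ijkl}H_{ijkl}$ is positive definite, hence irreducible over $\RR$. The cubic $I_{3}$ is not zero: the harmonic tensor acting on traceless symmetric $\bx$ by $\bx\mapsto5\diag(x_{11},x_{22},x_{33})-2\bx$ has eigenvalues $3,3,-2,-2,-2$, so it has $I_{3}=30$. Since $r_{1}=0$, $I_{2}$ does not divide $I_{3}$. Thus $I_{2}R_{n-2}\cap I_{3}R_{n-3}=I_{2}I_{3}R_{n-5}$, and $T_{n}:=I_{2}R_{n-2}+I_{3}R_{n-3}$ has codimension
  \begin{equation*}
    s_{n}=r_{n}-r_{n-2}-r_{n-3}+r_{n-5}
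  \end{equation*}
  in $R_{n}$. We find $s_{1}=s_{2}=s_{3}=0$. For $4\le n\le10$, we list $s_{n}$ elements of $R_{n}$:
  \begin{equation*}
    \begin{array}{c|c|c|c|c|c|c|c}
      n           & 4     & 5     & 6     & 7     & 8                 & 9                  & 10                              \\ \hline
      s_{n}       & 1     & 1     & 1     & 1     & 2                 & 2                  & 3                               \\
      \text{list} & I_{4} & I_{5} & I_{6} & I_{7} & I_{4}^{2},\ I_{8} & I_{4}I_{5},\ I_{9} & I_{5}^{2},\ I_{10},\ I_{4}I_{6}
    \end{array}
  \end{equation*}

  Appendix~\ref{sec:test} gives three complex harmonic tensors at which $I_{2}$ and $I_{3}$, and thus all elements of $T_{n}$, vanish. The other invariants take the following values, where a star marks a value which is not needed:
  \begin{equation}\label{eq:values}
    \begin{array}{c|ccccccc}
              & I_{4} & I_{5} & I_{6} & I_{7} & I_{8} & I_{9} & I_{10} \\ \hline
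      \bH_{1} & 480   & 200   & 0     & 0     & 10240 & 0     & 0      \\
      \bH_{2} & 40    & 200   & 0     & 4     & 80    & 1200  & 10000  \\
      \bH_{3} & 480   & *     & 72    & *     & *     & *     & *
    \end{array}
  \end{equation}
  Each list is linearly independent on these three tensors. For $n\le7$, no column is zero. For $n=8$, the ratio $I_{8}/I_{4}^{2}$ is $2/45$ at $\bH_{1}$ and $1/20$ at $\bH_{2}$. For $n=9$ and $n=10$, the values at the first $s_{n}$ tensors form a triangular matrix with non-zero diagonal. Each list is therefore independent modulo $T_{n}$, and so spans $R_{n}/T_{n}$. The result follows by induction on $n$.
\end{proof}

% ----------------------------------------------------------------
\section{Separating sets for pairs of second-order tensors}
\label{sec:pairs}
% ----------------------------------------------------------------

\begin{defn}
  A symmetric second-order tensor is \emph{orthotropic} if its three eigenvalues are distinct. A pair $(\ba,\bb)$ of symmetric second-order tensors is \emph{triclinic} if no rotation other than the identity fixes both.
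\end{defn}

When $\ba$ is orthotropic, we work in an orthonormal basis $(\eee_{1},\eee_{2},\eee_{3})$ in which $\ba=\diag(\alpha_{1},\alpha_{2},\alpha_{3})$. In this section and the next, $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. We set
\begin{equation*}
  \rho_{i}:=\alpha_{j}-\alpha_{k}\neq0,
\end{equation*}
and we write $y_{i}:=y_{jk}$ for the off-diagonal entries of a symmetric tensor $\by$. Since the Vandermonde matrix of the $\alpha_{i}$ is invertible, we have:
\begin{itemize}
  \item[(V1)] the numbers $\by:\bq$, $\by:\ba$ and $\by:\ba^{2}$ determine the diagonal of $\by$;
  \item[(V2)] the vectors orthogonal to $(1,1,1)$ and $(\alpha_{1},\alpha_{2},\alpha_{3})$ are the multiples of $(\rho_{1},\rho_{2},\rho_{3})$, and $\kappa:=\sum_{i}\rho_{i}\alpha_{i}^{2}\neq0$.
\end{itemize}

The following statement and its proof are classical (see~\cite{Smi}).

\begin{prop}\label{prop:pairs}
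  If $\ba$ is orthotropic, the $\SO(3)$-orbit of the pair $(\ba,\bb)$ is determined, among all pairs of symmetric tensors, by the ten traces
  \begin{equation*}
    \tr\ba^{m+1},\quad \tr(\ba^{m}\bb),\quad \tr(\ba^{m}\bb^{2})\quad(m=0,1,2),\qquad \tr\bb^{3}.
  \end{equation*}
\end{prop}

\begin{proof}
  Let $(\overline{\ba},\overline{\bb})$ have the same traces. Then $\overline{\ba}$ and $\ba$ have the same eigenvalues, and after a rotation $\overline{\ba}=\ba$. By (V1), the traces determine the entries $b_{ii}$ and $(\bb^{2})_{ii}=b_{ii}^{2}+b_{j}^{2}+b_{k}^{2}$, hence the squares $b_{i}^{2}$. They also determine $b_{1}b_{2}b_{3}$, since
  \begin{equation*}
    \tr\bb^{3}=\sum_{i}\bigl(b_{ii}^{3}+3(b_{jj}+b_{kk})b_{i}^{2}\bigr)+6\,b_{1}b_{2}b_{3}.
  \end{equation*}
  Thus $\overline{b}_{i}=\varepsilon_{i}b_{i}$ for signs such that $\varepsilon_{1}\varepsilon_{2}\varepsilon_{3}=1$ (when $b_{i}=0$, the sign $\varepsilon_{i}$ can be chosen freely). The rotation $\diag(\varepsilon_{1},\varepsilon_{2},\varepsilon_{3})$ fixes $\ba$ and sends $\bb$ to $\overline{\bb}$.
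\end{proof}

% ----------------------------------------------------------------
\section{A weak separating set for elasticity tensors}
\label{sec:main}
% ----------------------------------------------------------------

As in~\cite{DADKO}, an elasticity tensor $\bE=(\lambda,\mu,\bd',\bv',\bH)$ is called \emph{generic} when $(\bd_{2},\bd_{3})$ is triclinic and $\bd_{2}$ is orthotropic. The first condition goes back to~\cite{BKO}. We can now state the theorem. Only one of the two tensors being compared has to be assumed generic.

\begin{thm}[Desmorat--Auffray--Desmorat--Kolev--Olive]\label{thm:main}
  Consider the 21 invariants formed by $\lambda$, $\mu$, the nine invariants~\eqref{eq:Ik} and
  \begin{align*}
    D_{3}  & =\bd':\bd_{2},               & V_{3}  & =\bv':\bd_{2},               \\
    D_{4}  & =\bd':\bd_{3},               & V_{4}  & =\bv':\bd_{3},               \\
    D_{5}  & =\bd':\bd_{2}^{2},           & V_{5}  & =\bv':\bd_{2}^{2},           \\
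    D_{6}  & =\bd':(\bd_{2}\bd_{3})^{s},  & V_{6}  & =\bv':(\bd_{2}\bd_{3})^{s},  \\
    D_{11} & =\bd':[\bd_{2},\bd_{3}]^{2}, & V_{11} & =\bv':[\bd_{2},\bd_{3}]^{2}.
  \end{align*}
  If they take the same values on a generic elasticity tensor $\bE$ and on an elasticity tensor $\overline{\bE}$, then $\overline{\bE}=g\star\bE$ for some $g\in\SO(3)$.
\end{thm}

The three components $\bd'$, $\bv'$ and $\bH$ are all handled by the next lemma. For $w_{i}=1/\rho_{i}$, it is a dual form of~\cite[Lemma 4.4]{DADKO}. Allowing other coefficients $w_{i}$ is what makes it apply to $\bH$.

\begin{lem}\label{lem:linear}
  Let $(\ba,\bb)$ be a triclinic pair with $\ba$ orthotropic, and let $\bx$ be a symmetric tensor orthogonal to
  \begin{equation}\label{eq:five}
    \bq,\quad \ba,\quad \ba^{2},\quad \bb,\quad (\ba\bb)^{s}.
  \end{equation}
  Then the diagonal of $\bx$ is zero. If moreover
  \begin{equation}\label{eq:sixth}
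    \sum_{i}w_{i}\,x_{i}\,b_{j}b_{k}=0
  \end{equation}
  for some real numbers $w_{i}$ with $w_{i}\rho_{i}>0$, then $\bx=0$.
\end{lem}

\begin{proof}
  At most one $b_{i}$ vanishes, because if $b_{j}=b_{k}=0$, the half-turn about $\eee_{i}$ fixes $\ba$ and $\bb$. The diagonal of $\bx$ is zero by (V1). Orthogonality to $\bb$ and $(\ba\bb)^{s}$ then reads
  \begin{equation*}
    \sum_{i}x_{i}b_{i}=0,\qquad \sum_{i}(\tr\ba-\alpha_{i})\,x_{i}b_{i}=0,
  \end{equation*}
  so that $x_{i}b_{i}=s\rho_{i}$ for some $s\in\RR$, by (V2). Multiplying~\eqref{eq:sixth} by $b_{1}b_{2}b_{3}$ gives
  \begin{equation*}
    s\sum_{i}w_{i}\rho_{i}\,b_{j}^{2}b_{k}^{2}=0 .
  \end{equation*}
  The sum is positive, so $s=0$, and $x_{i}=0$ whenever $b_{i}\neq0$. If some $b_{i}$ is zero, then~\eqref{eq:sixth} reduces to the single term $w_{i}x_{i}b_{j}b_{k}=0$, and $x_{i}=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
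  By Proposition~\ref{prop:low-degree}, every invariant of degree at most 10 has the same value on $\bH$ and $\overline{\bH}$. This applies to the ten traces of Proposition~\ref{prop:pairs} for the pair $(\bd_{2},\bd_{3})$. After rotating $\overline{\bE}$, we may thus assume that
  \begin{equation*}
    \overline{\bd}_{2}=\bd_{2}=:\ba,\qquad \overline{\bd}_{3}=\bd_{3}=:\bb .
  \end{equation*}
  We show that $\overline{\bE}=\bE$. The scalar components agree by hypothesis.

  \smallskip
  \emph{The second-order components.} Let $\bx$ be $\bd'-\overline{\bd}{}'$ or $\bv'-\overline{\bv}{}'$. It is traceless, and the invariants $D_{n}$, $V_{n}$ agree, so $\bx$ is orthogonal to the tensors~\eqref{eq:five} and to $[\ba,\bb]^{2}$. In particular, its diagonal is zero. From $[\ba,\bb]_{pq}=(\alpha_{p}-\alpha_{q})b_{pq}$, we get
  \begin{equation*}
    ([\ba,\bb]^{2})_{jk}=[\ba,\bb]_{ji}\,[\ba,\bb]_{ik}=\rho_{j}\rho_{k}\,b_{j}b_{k}.
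  \end{equation*}
  Dividing $\bx:[\ba,\bb]^{2}=0$ by $2\rho_{1}\rho_{2}\rho_{3}$ yields~\eqref{eq:sixth} with $w_{i}=1/\rho_{i}$. Hence $\bx=0$.

  \smallskip
  \emph{The fourth-order component.} Let $\bA=\bH-\overline{\bH}$. We have $\bA:\bq=0$, and $\bA:\ba=0$ by Lemma~\ref{lem:CH}. By (V2), applied to the vectors $(A_{11pq},A_{22pq},A_{33pq})$, there is a symmetric tensor $\bx$ such that
  \begin{equation}\label{eq:A}
    A_{iipq}=\rho_{i}\,x_{pq}\qquad\text{for all } i,p,q.
  \end{equation}
  In dimension three, every component of $\bA$ has a repeated index. So it suffices to prove that $\bx=0$. The invariants
  \begin{equation*}
    \bd_{3}:\bH:\bd_{3},\quad \bd_{2}^{2}:\bH:\bd_{3},\quad \bd_{2}^{2}:\bH:\bd_{2}^{2},\quad \bd_{2}^{2}:\bH:(\bd_{2}\bd_{3})^{s}
  \end{equation*}
  have degrees $7$, $8$, $9$ and $10$. They agree on $\bH$ and $\overline{\bH}$, which means that
  \begin{equation*}
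    \bb:\bA:\bb=\ba^{2}:\bA:\bb=\ba^{2}:\bA:\ba^{2}=\ba^{2}:\bA:(\ba\bb)^{s}=0 .
  \end{equation*}
  By~\eqref{eq:A}, $\ba^{2}:\bA=\kappa\,\bx$. The last three equations, together with $\bA:\bq=\bA:\ba=0$, thus say that $\bx$ is orthogonal to the tensors~\eqref{eq:five}. In particular, its diagonal is zero.

  To use the first equation, split $\bb=\bt+\bn$ into its diagonal and off-diagonal parts. By~\eqref{eq:A}, $\bA:\bt$ is a multiple of $\bx$, which is orthogonal to $\bt$ and $\bb$, hence to $\bn$. Since $A_{jjkk}=\rho_{j}x_{kk}=0$ and $A_{iijk}=\rho_{i}x_{i}$, we obtain
  \begin{align*}
    0=\bb:\bA:\bb=\bn:\bA:\bn & =4\sum_{i}A_{jjkk}\,b_{i}^{2}+8\sum_{i}A_{iijk}\,b_{j}b_{k} \\
                              & =8\sum_{i}\rho_{i}\,x_{i}\,b_{j}b_{k}.
  \end{align*}
  This is~\eqref{eq:sixth} with $w_{i}=\rho_{i}$. Hence $\bx=0$ and $\overline{\bE}=\bE$.
\end{proof}

\begin{rem}
  Equation~\eqref{eq:A} expresses the fact that a harmonic tensor is determined by its contractions with $\ba$ and $\ba^{2}$ when $\ba$ is orthotropic. This was observed in~\cite[Section 3, Case (I)]{MCQZ}, where $\bH:\bd_{2}^{2}$ is kept as an additional covariant. The argument above shows that, for generic tensors, the pair $(\bd_{2},\bd_{3})$ alone determines $\bH$.
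\end{rem}

% ----------------------------------------------------------------
\appendix
\section{Three test tensors}
\label{sec:test}
% ----------------------------------------------------------------

We establish here the table~\eqref{eq:values}, using the classical coordinates which identify harmonic tensors with binary forms. Polynomial identities on $\HH^{4}$, such as Lemma~\ref{lem:CH}, remain true for complex harmonic tensors. All non-degenerate quadratic forms on $\CC^{3}$ are equivalent. We may therefore use a basis, indexed by $0,1,2$, in which indices are contracted by
\begin{equation*}
  q^{02}=q^{20}=1,\qquad q^{11}=-2,\qquad q^{ij}=0\quad\text{if } i+j\neq2.
\end{equation*}
For any numbers $h_{0},\dotsc,h_{8}$, the tensor $H_{ijkl}=h_{i+j+k+l}$ is harmonic, since $1-2+1=0$. In the same way, $(x_{0},\dotsc,x_{4})$ will denote the traceless tensor $x_{ij}=x_{i+j}$. As $q^{i,2-i}$ is the coefficient of $t^{i}$ in $(1-t)^{2}$, contracting three or two pairs of indices gives
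\begin{equation}\label{eq:contractions}
  \begin{aligned}
    (\bd_{2})_{ij} & =\sum_{m=0}^{6}(-1)^{m}\binom{6}{m}h_{i+m}\,h_{j+6-m}, \\
    (\bH:\bx)_{ij} & =\sum_{m=0}^{4}(-1)^{m}\binom{4}{m}h_{i+j+m}\,x_{4-m}.
  \end{aligned}
\end{equation}

Define $\bH_{1}$, $\bH_{2}$, $\bH_{3}$ by $h_{m}=1$ for $m\in S$ and $h_{m}=0$ otherwise, with $S$ as in the table below. Each contraction pairs two indices with sum $2$. Hence $I_{2}$ involves only products $h_{m}h_{n}$ with $m+n=8$, and $I_{3}$ only products $h_{m}h_{n}h_{p}$ with $m+n+p=12$. None of the three sets contains such indices, even with repetitions, so $I_{2}=I_{3}=0$. Lemma~\ref{lem:CH} then gives $\bd_{3}=\frac12\bH:\bd_{2}$. Each sum in~\eqref{eq:contractions} has at most two non-zero terms, and we find
\begin{equation*}
  \begin{array}{c|c|c|c}
            & S         & \bd_{2}         & \bd_{3}           \\ \hline
    \bH_{1} & \{0,1,5\} & (-12,0,0,0,-20) & (-10,-16,0,0,0)   \\
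    \bH_{2} & \{1,6,8\} & (0,-5,0,1,0)    & (-2,0,0,10,0)     \\
    \bH_{3} & \{0,3,7\} & (-20,1,0,0,-12) & \text{not needed}
  \end{array}
\end{equation*}
Products and traces are computed on the associated endomorphisms
\begin{equation*}
  (x_{ij}q^{jk})_{i,k}=
  \begin{pmatrix}
    x_{2} & -2x_{1} & x_{0} \\
    x_{3} & -2x_{2} & x_{1} \\
    x_{4} & -2x_{3} & x_{2}
  \end{pmatrix},
\end{equation*}
which are
\begin{align*}
  \bH_{1}:\quad \bd_{2} & =\begin{pmatrix}0&0&-12\\0&0&0\\-20&0&0\end{pmatrix},  &
  \bd_{3}               & =\begin{pmatrix}0&32&-10\\0&0&-16\\0&0&0\end{pmatrix},   \\
  \bH_{2}:\quad \bd_{2} & =\begin{pmatrix}0&10&0\\1&0&-5\\0&-2&0\end{pmatrix},   &
  \bd_{3}               & =\begin{pmatrix}0&0&-2\\10&0&0\\0&-20&0\end{pmatrix},    \\
  \bH_{3}:\quad \bd_{2} & =\begin{pmatrix}0&-2&-20\\0&0&1\\-12&0&0\end{pmatrix}.
\end{align*}
The traces~\eqref{eq:Ik} of these matrices are the entries of~\eqref{eq:values}.

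% ----------------------------------------------------------------
\end{document}
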